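\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\MM}{\mathbf M}\newcommand{\VV}{\mathbf V}
\newcommand{\Mer}{\mathrm{Mer}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cti}{\widetilde c}

\begin{document}

\title{A Siegel--Shidlovsky theorem for generating series of values of $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F(z)=\sum_k A_kz^k$ be a non-polynomial $G$-function, and put
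$F_n^{[s]}(z)=\sum_k A_kz^{k+n}/(k+n)^s$. Fischler and Rivoal proved that the values
$F_n^{[s]}(z_0)$ at a non-zero algebraic point, even outside the disk of convergence, span
a vector space of infinite dimension.

We prove the analogue of the Siegel--Shidlovsky--Beukers theorem for the generating series
$\sum_s F_n^{[s]}(z_0)t^s$. Take finitely many of these series, attached to any
$G$-functions, any algebraic points and any paths of analytic continuation, together with
their derivatives. Then every algebraic relation between them with coefficients in
$\K((t))$, where $\K$ is a number field, comes from relations with coefficients in
$\Qbar(t)$. No assumption is made on the degree of the relation or on the heights of its
coefficients. In particular, on the domain considered by Fischler and Rivoal, the series
$\sum_s F_n^{[s]}(z_0)t^s$ satisfies no algebraic differential equation over $\K((t))$.
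The proof uses the theory of $G$-operators, the Hilbert function of the orbit of a
hypothetical relation under a difference equation, and a version of Shidlovsky's lemma for
difference systems.
\end{abstract}

\section{Introduction}

Fix an embedding of $\Qbar$ into $\C$. Following Siegel \cite{Siegel}, one calls
$F(z)=\sum_{k\ge0}A_kz^k\in\Qbar[[z]]$ a $G$-function when, for some $C>0$ and all $k$:

1. the Galois conjugates of $A_k$ have modulus at most $C^{k+1}$;

2. the numbers $A_0,\dots,A_k$ have a common denominator at most $C^{k+1}$;

3. some non-zero linear differential operator over $\Qbar(z)$ annihilates $F$.

\noindent An operator of least order annihilating a non-zero $G$-function will be called a
$G$-operator. The series $\sum_kA_kz^k/k!$ are the $E$-functions.

For a vector of $E$-functions satisfying a differential system, the Siegel--Shidlovsky
theorem \cite{Shid}, as refined by Beukers \cite{Beukers}, says that every algebraic
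relation between the values at a non-zero, non-singular algebraic point comes from a
relation between the functions. For $G$-functions this is false, already for Gauss's
hypergeometric series \cite{BW}. The classical substitutes \cite{Bombieri,Chud} deal with
relations of bounded degree, at points whose distance to the origin is very small in terms
of that degree.

Fischler and Rivoal \cite{FR1,FR2} found a statement that holds at a fixed point. Put
$$F_n^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+n)^s}z^{k+n}\qquad(n\ge1,\ s\ge0),$$
and let $\mathcal D_F$ be the plane cut radially from each singularity of $F$ to infinity.
Suppose that $F$ is not a polynomial, and that $z_0\in\mathcal D_F$ is algebraic, non-zero,
and not singular for the differential equation of $F$. They showed that the numbers
$F_n^{[s]}(z_0)$ with $n\ge1$, $s\le S$ span a space of dimension $\gg\log S$ over a number
field containing $z_0$ and the $A_k$. For polylogarithms the bound has been raised to
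$\gg\sqrt{S/\log S}$ by Fischler \cite{Fischler}, and by Mistiaen \cite{Mistiaen} outside
the unit disk. These results are linear, and they do not describe the relations that hold.
We show here that the whole Siegel--Shidlovsky--Beukers theorem becomes true for
$G$-functions, at every algebraic point, once each value is replaced by the generating
series of the $F_n^{[s]}(z_0)$.

\bigskip

We first fix some notation. Let $\gamma$ be a polygonal path from $z_1\in\Qbar$ to
$z_0\in\Qbar^*$, which avoids $0$ except possibly at its origin. Let $f$ be a complex
solution of a $G$-operator, continued analytically along the interior of $\gamma$. Assume
that $z^nf(z)$ is absolutely integrable along $\gamma$ for some $n$; the end points may be
singular. For $\Re t$ large, consider the \emph{Mellin transform}
\begin{equation}\label{eqmellin}
\Phi(t)=\int_\gamma f(z)\Big(\frac z{z_0}\Big)^t\,\frac{dz}z,
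\end{equation}
where $\log(z/z_0)$ is continuous along $\gamma$ and vanishes at its end. It extends to a
meromorphic function on $\C$ (see \S\ref{ssmellin}). If $z_1=0$ and $f=z^nF$, its Taylor
series at $0$ is
\begin{equation}\label{eqgen}
\Phi(t)=\sum_{s=1}^\infty F_n^{[s]}(z_0)\,(-t)^{s-1},
\end{equation}
where $F_n^{[s]}$ is continued along $\gamma$. This is checked termwise for small $z_0$,
and follows in general by analytic continuation.

Let $\MM$ be the field generated over $\C(t)$ by all the functions \eqref{eqmellin} and all
their derivatives. Laurent expansion at $0$ embeds $\MM$ into $\C((t))$, and $\ord$ denotes
the order at $0$.

\begin{Th}\label{thun}
Let $Y_1,\dots,Y_m\in\MM$ be linearly independent over $\Qbar(t)$. There is a constant
$\kappa$, depending only on $Y_1,\dots,Y_m$, with the following property. For any number
field $\K$ of degree $d$, and any $c_1,\dots,c_m\in\K[[t]]$ not all vanishing at $0$,
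$$\ord\,(c_1Y_1+\dots+c_mY_m)\le(2d)^\kappa .$$
In particular $Y_1,\dots,Y_m$ are linearly independent over $\K((t))$.
\end{Th}

The $c_i$ are arbitrary formal series: neither convergence nor any bound on the heights of
their coefficients is assumed. In terms of numbers, if $Y_i=\sum_{s\ge0}\xi_{i,s}t^s$, then
for every $S$ the $mS$ vectors
$$(0,\dots,0,\xi_{i,0},\xi_{i,1},\dots,\xi_{i,u})\in\C^S\qquad(1\le i\le m,\ 0\le u<S)$$
span a $\K$-vector space of dimension at least $mS-m(2d)^\kappa$. Up to a defect
independent of $S$, this is the largest possible value.

Since $\MM$ is a field, Theorem \ref{thun} applies to monomials of any degree. Let $\VV$ be
the ring of series in $\C((t))$ whose coefficients span a finite-dimensional $\Q$-vector
space. It contains $\C[t]$, and $\K((t))$ for every number field $\K$.

\begin{Th}\label{thdeux}
Let $Y_1,\dots,Y_m\in\MM$, and let $\K$ be a number field.

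$(i)$ Every polynomial in $\K((t))[X_1,\dots,X_m]$ that vanishes at $(Y_1,\dots,Y_m)$ is a
linear combination, over $\K'((t))$ for some number field $\K'$, of polynomials in
$\Qbar(t)[X_1,\dots,X_m]$ that vanish there.

$(ii)$ If $Y_1,\dots,Y_m$ are linearly (resp.\ algebraically) independent over $\C(t)$,
then they are linearly (resp.\ algebraically) independent over $\VV$.
\end{Th}

Thus the arithmetic question is reduced to a functional one, about solutions of linear
difference equations. Here is what this gives in the setting of \cite{FR2}.

\begin{coro}\label{coroun}
Let $F$ be a non-polynomial $G$-function, $z_0\in\mathcal D_F\cap\Qbar^*$ and $n\ge1$. The
series $\sum_{s\ge1}F_n^{[s]}(z_0)t^s$ satisfies no non-trivial algebraic differential
equation with coefficients in $\VV$.
\end{coro}

In its qualitative form, the theorem of Fischler and Rivoal says that for some $n$ this
series does not belong to $\VV$. It thus excludes one equation of order $0$ and degree $1$,
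whereas Corollary \ref{coroun} excludes all orders and all degrees. Their conclusion also
extends to the whole of $\MM$, hence to products, quotients and logarithmic derivatives of
the series \eqref{eqgen}, on any sheet.

\begin{coro}\label{corodeux}
If $\Psi\in\MM$ is not a rational function, then its Laurent coefficients at $0$ span a
$\Q$-vector space of infinite dimension.
\end{coro}

With $f=1$, $z_1=1$ and $z_0=e^\beta$ one gets $\Phi(t)=(1-e^{-\beta t})/t$, so Corollary
\ref{corodeux} contains the Hermite--Lindemann theorem. The next statement illustrates the
case of several points.

\begin{coro}\label{corotrois}
Let $\alpha_1,\dots,\alpha_r\in\Qbar^*$ be pairwise distinct. If $\alpha_i\ne1$, define all
the $\Li_s(\alpha_i)$ by continuation along one path, which is arbitrary. Put
$\Li_s(1)=\zeta(s)$ for $s\ge2$, and $\Li_1(1)=0$. Then the $r$ series
$\sum_{s\ge1}\Li_s(\alpha_i)t^s$ and all their derivatives are algebraically independent
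over $\VV$.
\end{coro}

For $r=1$ and $\alpha_1=1$, it follows that H\"older's theorem on the Gamma function
remains true for differential equations with coefficients in $\Q((t))$.

\bigskip

These results have clear limits. They concern all values of $s$ together. They do not give
the irrationality of a prescribed number $F_n^{[s]}(z_0)$, and they do not decide whether
the dimension studied in \cite{FR1,FR2} grows linearly with $S$.

In December 2026, OpenAI announced a general theorem on algebraic relations among periods
and the algebraic independence of the odd zeta values \cite{OA1,OA2}, and Goel \cite{Goel}
announced the period conjecture for mixed Tate motives. We know these preprints only
through accounts in other papers, and we do not use them. For polylogarithms they promise
much more than Corollary \ref{corotrois}. They concern periods of algebraic varieties,
however, and it is not known that every $G$-function comes from geometry. Our results need
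no such assumption.

\bigskip

The proof of Theorem \ref{thun} uses neither Pad\'e approximants nor a linear independence
criterion. We embed the $Y_i$ in a vector $Y$ such that $Y(t)=B(t)Y(t+1)$, with $B$
rational. A relation $cY=O(t^T)$ then gives a relation $c_j(\eps)Y(j+\eps)=O(\eps^T)$ at
every large integer $j$. The theory of $G$-operators shows that the first $T$ coefficients
of $c_j$, suitably normalized, have logarithmic height $O(j\log T)$. Our auxiliary
polynomial $P(t,X)$ is evaluated at the \emph{relations} $c_j$, and not at the values of
$Y$. All the formal arcs $(j+\eps,c_j(\eps))$ lie, to order $T$, on the transcendental
hypersurface $\sum_iX_iY_i(t)=0$. So it is enough to make $P$ small on the intersection of
this hypersurface with the Zariski closure of the arcs. In a well chosen degree $k$, this
intersection accounts for a proportion of the Hilbert function which is roughly $1/k$, and
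this gain outweighs the factor $\log T$. Liouville's inequality then forces $P$ to vanish
on more arcs than a Shidlovsky-type lemma allows.

Several ingredients are classical. Using many derivatives at consecutive integers goes back
to Gelfond \cite{Gelfond}. Auxiliary functions that are small on a disk by the box
principle are due to Waldschmidt \cite{Wald}. Comparing the dimension of an analytic set
with that of its Zariski closure is the principle behind \cite{BP}. The denominators of
size $e^{O(j\log T)}$ are those used by Fischler \cite[Lemma 2]{Fischler}.

\bigskip

In \S\ref{secmellin} we establish the arithmetic properties of the difference equations
satisfied by Mellin transforms. In \S\ref{secideal} we propagate a relation to the integers
and study the resulting ideals. The analogue of Shidlovsky's lemma is proved in
\S\ref{secshid}, and two analytic lemmas in \S\ref{secana}. Theorem \ref{thun} is proved in
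\S\ref{secpreuve}, and the other statements in \S\ref{secfin}.

\section{Mellin transforms and difference equations}\label{secmellin}

In this section we define a class of vectors of meromorphic functions, called admissible,
and show that it contains the Mellin transforms. This is the only part of the proof of
Theorem \ref{thun} in which $G$-functions appear.

\subsection{Sizes and binomial polynomials}

Consider a finite family of algebraic numbers. Let $q$ be its least common denominator, and
$M$ the largest modulus of a Galois conjugate of one of its members. We call
$\log(q\max(1,M))$ its \emph{size}. Taking a norm gives Liouville's inequality: if
$\beta\ne0$ has degree at most $d$ and belongs to a family of size at most $\sigma$, then
\begin{equation}\label{eqliouville}
|\beta|\ge e^{-d\sigma}.
\end{equation}
If $\mathbf f$ is a finite family of power series with algebraic coefficients, we write
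$s_T(\mathbf f)$ for the size of the family of all their coefficients of order less than
$T$.

Let $d_n=\mathrm{lcm}(1,\dots,n)$, with $d_0=1$, and
$\Delta(J,T)=\prod_{u=1}^Td_{\lfloor J/u\rfloor}$. Chebyshev's estimate gives
$\log\Delta(J,T)=O(J\log T)$ for $T\ge2$, with an absolute constant.

\begin{lem}\label{lembinom}
Let $J\ge1$ and $T\ge2$.

$(i)$ Let $g\in\Q[t]$ have degree at most $J$ and satisfy $g(\Z)\subset\Z$. Let $p$ be a
prime and $x\in\Q\cap\Z_p$. Then the coefficients of order less than $T$ of
$\Delta(J,T)g(x+\eps)$ belong to $\Z_p$.

$(ii)$ Let $e\in\Q$ and $\Pi_{e,J}(t)=(t+e)(t+e+1)\cdots(t+e+J-1)/J!$. The family formed by
$\Pi_{e,J}$ and the polynomials $\Pi_{e,J}/(t+e+l)$, $0\le l<J$, satisfies
$s_T=O(J\log T)$, with a constant depending only on $e$.
\end{lem}

\begin{proof}
By Newton's formula, $g(x+\eps)$ is a $\Z_p$-linear combination of the $\binom\eps k$ with
$k\le J$. The coefficient of $\eps^i$ in $\binom\eps k$ is a sum of terms
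$\pm1/(k_1\cdots k_i)$, where $k_1,\dots,k_i$ are distinct integers in $[1,J]$. Now
$$v_p(k_1\cdots k_i)\le\sum_{a\ge1}\min\big(i,\lfloor J/p^a\rfloor\big)=v_p(\Delta(J,i)),$$
which proves $(i)$.

The polynomial $\binom tJ/(t-l)$ has degree $J-1$. It vanishes at $0,\dots,J-1$, except at
$l$, where its value is $\pm\int_0^1x^l(1-x)^{J-1-l}dx\in d_J^{-1}\Z$. Hence its product by
$d_J$ is integer-valued. Let $q$ be the denominator of $e$. We use $(i)$ for $p\nmid q$,
and the bound $v_p(J!)\le J$ for $p\mid q$. This shows that $q^{2J}d_J\Delta(J,T)$ is a
common denominator of the coefficients considered in $(ii)$. Their moduli are $e^{O(J)}$ by
Cauchy's inequality on the unit circle.
\end{proof}

\subsection{Admissible vectors}

Let $(\mathbf f_j)_{j\ge1}$ be a sequence of families of polynomials, all of the same
cardinality and with coefficients in one number field. We call it \emph{tame} if there is a
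constant $C$ such that
$$\limsup_{j\to\infty}\ s_T(\mathbf f_j)/j\le C\log T\qquad\text{for every }T\ge2 .$$
Tameness is preserved by sums, products, juxtaposition and differentiation. For a fixed
polynomial $p\in\Qbar[t]$, the sequence $p(t+j)$ is tame.

A column vector $Y$ of meromorphic functions on $\C$ is \emph{admissible} if:
\begin{itemize}
\item[(a)] for some $t_0,\tau\ge1$, its components are holomorphic and bounded by
$e^{\tau|t|}$ on the half-plane $\Re t\ge t_0$;
\item[(b)] there are tame sequences of non-zero polynomials $\Lambda_j$ and of square
polynomial matrices $R_j$, with $\ord\Lambda_j$ bounded, such that
\begin{equation}\label{eqtransport}
\Lambda_j(t)\,Y(t)=R_j(t)\,Y(t+j)\qquad(j\ge1).
\end{equation}
\end{itemize}

\begin{lem}\label{lemstable}
Constant complex vectors are admissible. If $Y$ and $Z$ are admissible, then so are the
vector $(Y,Z)$, the vector of the products $Y_iZ_l$, the vector $(Y,Y')$, and any vector
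whose components span the same $\Qbar(t)$-vector space as those of $Y$.
\end{lem}

\begin{proof}
Condition (a) is clear in each case, using Cauchy's inequality for $Y'$. For $(Y,Z)$ and
for the products, multiply the polynomials $\Lambda_j$ attached to $Y$ and to $Z$. For
$(Y,Y')$, use
$$\Lambda_j^2\,Y'(t)=(\Lambda_jR_j'-\Lambda_j'R_j)\,Y(t+j)+\Lambda_jR_j\,Y'(t+j).$$
Finally, suppose that $gW=GY$ and $\tilde gY=\tilde GW$, where $g,\tilde g$ are non-zero
polynomials and $G,\tilde G$ are polynomial matrices over $\Qbar$. Then
$$g(t)\tilde g(t+j)\Lambda_j(t)\,W(t)=G(t)R_j(t)\tilde G(t+j)\,W(t+j),$$
so that $W$ is admissible.
\end{proof}

\subsection{Mellin transforms are admissible}\label{ssmellin}

Let $\mathcal G$ be the ring of finite sums of terms $z^e(\log z)^u g(z)$, where $e\in\Q$,
$u\ge0$ is an integer and $g$ is a $G$-function. It is stable under $\theta=z\frac d{dz}$.
We use the following theorem of Andr\'e, Chudnovsky and Katz (see \cite[p.~719]{Andre}):
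\emph{a $G$-operator is Fuchsian with rational exponents, and it has a basis of solutions
at $0$ contained in $\mathcal G$.}

\begin{Prop}\label{propmellin}
The function \eqref{eqmellin} extends meromorphically to $\C$, and the vector
$(\Phi(t),\dots,\Phi(t+\ell-1))$ is admissible for some $\ell\ge1$.
\end{Prop}

\begin{proof}
Condition (a) holds because $|z|$ and $\arg z$ are bounded along $\gamma$.

Write the $G$-operator as $L=\sum_{i=0}^\nu p_i(z)\theta^i$, with $p_i\in\K_0[z]$ and
$p_\nu(0)\ne0$. Here $\K_0$ is a number field containing $z_0$ and $z_1$. Multiplying $L$
on the left by a polynomial, we may assume that all the $p_i$ vanish to a large order at
the non-zero end points of $\gamma$. The adjoint of $L$ with respect to $dz/z$ is
$$L^*=\sum_{i=0}^\nu(-\theta)^i\circ p_i(z)=\sum_{l=0}^\ell z^lQ_l(\theta),$$
with $Q_0\ne0$ and $\ell\ge1$. Put $L_t^*=\sum_lz^lQ_l(\theta+t)$. The function $f$ and its
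derivatives have moderate growth at the end points. For $\Re t$ large, integration by parts
therefore produces no boundary term, and
\begin{equation}\label{eqipp}
\int_\gamma f(z)\,(L_t^*w)(z)\Big(\frac z{z_0}\Big)^t\,\frac{dz}z=0
\qquad\text{for all }w\in\K_0(t)[z].
\end{equation}
With $w=1$ we obtain
\begin{equation}\label{eqrec}
\sum_{l=0}^\ell z_0^l\,Q_l(t)\,\Phi(t+l)=0,
\end{equation}
which gives the meromorphic continuation.

Fix $a\in\{0,\dots,\ell-1\}$. There is a unique series
$w=\sum_{k\ge0}w_k(t)z^k\in\K_0(t)[[z]]$ such that $L_t^*w=z^a$. We claim that
\begin{equation}\label{eqwk}
w_k(t)=\sum_{e\in E}\ \sum_{u=1}^b\ \sum_{0\le n<k+b}\frac{\beta_{k,e,u,n}}{(t+e+n)^u},
\end{equation}
where the finite set $E\subset\Q$ and the integer $b$ depend only on $L$, and where for
each $k$ the numbers $\beta_{k,e,u,n}$ form a family of size $O(k+1)$.

Let $y_1,\dots,y_\nu\in\mathcal G$ be a basis of solutions of $L$. Since $L$ is Fuchsian
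with rational exponents, their Wronskian is an algebraic function, and it is invertible in
$\mathcal G$. So is $p_\nu$. By variation of constants, the equation $L^*y=\varphi$ has the
solution $\sum_i\check y_i\int y_i\varphi\,dz/z$, where
$(-p_\nu\check y_i)_i$ is the last column of the inverse of the Wronskian matrix. Hence
$\check y_i\in\mathcal G$. Take $t$ transcendental, with large real part. Then
$$z^{-t}\sum_{i=1}^\nu\check y_i(z)\int_0^zy_i(x)\,x^{t+a}\,\frac{dx}x$$
is a solution of $L_t^*y=z^a$. It is a series in rational powers of $z$, bounded below,
whose coefficients are polynomials in $\log z$. The operator $L_t^*$ is injective on such
series, because $Q_0(t+e)\ne0$ for $e\in\Q$. This solution is therefore $w$. Integrate
termwise, using
$$\int_0^zx^{t+e}(\log x)^u\,\frac{dx}x
=\Big(\frac\partial{\partial t}\Big)^u\frac{z^{t+e}}{t+e},$$
and extract the coefficient of $z^k(\log z)^0$. We find \eqref{eqwk}, where each $\beta$ is
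a bounded integer combination of products of two Taylor coefficients, of order at most
$k+O(1)$, of finitely many fixed $G$-functions. This proves the claim.

Now let $\Lambda_j=\prod_{e\in E}\Pi_{e,j+b}^{\,b}$, so that
$\ord\Lambda_j\le b\,\mathrm{Card}\,E$. For $k<j$, each quotient $\Lambda_j/(t+e+n)^u$
arising from \eqref{eqwk} is a product of $b\,\mathrm{Card}\,E$ polynomials from Lemma
\ref{lembinom}$(ii)$. Hence $(\Lambda_j)$ is tame, and so is $(\Lambda_jw_{j-i})$ for
$1\le i\le\ell$, with the convention $w_k=0$ for $k<0$. We have
$$L_t^*\Big(\sum_{k<j}w_kz^k\Big)=z^a+\sum_{i=0}^{\ell-1}r_{j,i}(t)z^{j+i},$$
where $r_{j,i}=\sum_{k=j+i-\ell}^{j-1}Q_{j+i-k}(t+k)\,w_k$ as soon as $j>a$. By
\eqref{eqipp},
$$\Phi(t+a)=-\sum_{i=0}^{\ell-1}z_0^{\,j+i-a}\,r_{j,i}(t)\,\Phi(t+j+i).$$
Multiplying by $\Lambda_j$ gives (b).
\end{proof}

\section{Propagation of a relation and Hilbert functions}\label{secideal}

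In this section we attach to a vector of power series a sequence of formal arcs, one at
each large integer, and we study the polynomials that vanish on these arcs.

\subsection{Setting}\label{sssetting}

Until the end of \S\ref{secshid}, $Y$ is an admissible vector whose components
$Y_1,\dots,Y_\mu$ are linearly independent over $\Qbar(t)$. Let $\K_0$ be a number field
containing the coefficients of all $\Lambda_j$ and $R_j$, and let $B=R_1/\Lambda_1$. By
linear independence, $B$ is invertible and
$$R_j(t)/\Lambda_j(t)=B_j(t):=B(t)B(t+1)\cdots B(t+j-1).$$
Choose an integer $j_0>t_0$ such that $B$ and $B^{-1}$ are regular at every integer
$j\ge j_0$. Choose $v_0\ge0$ such that $t^{v_0}B_{j_0}^{\pm1}$ is regular at $0$ and
$\ord\Lambda_j\le v_0$ for all $j$.

Let $\K\supset\K_0$ be a number field, and let $c\in\K[[\eps]]^\mu$ be a row vector with
$c(0)\ne0$. Let $v$ be the least order of a component of $c(\eps)B_{j_0}(\eps)$, so that
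$|v|\le v_0$. For $j\ge j_0$ put $c_j(\eps)=\eps^{-v}c(\eps)B_j(\eps)$. Then
\begin{equation}\label{eqcj}
c_j\in\K[[\eps]]^\mu,\qquad c_j(0)\ne0,\qquad c_{j+1}(\eps)=c_j(\eps)B(j+\eps),
\end{equation}
and
\begin{equation}\label{eqrelj}
c_j(\eps)\,Y(j+\eps)=\eps^{-v}c(\eps)\,Y(\eps).
\end{equation}
The vector $\cti_j=\eps^{-v-\ord\Lambda_j}\,c\,R_j$ is the product of $c_j$ by a unit of
$\K[[\eps]]$. Its coefficients of order less than $T$ involve only those of $cR_j$ of order
less than $T+2v_0$. Hence there is a constant $C_0$, \emph{depending only on $Y$}, such
that for every $T\ge2$
\begin{equation}\label{eqsizecj}
s_T(\cti_j)\le C_0\,j\log T\qquad\text{for $j$ large in terms of $c$ and $T$.}
\end{equation}

By a \emph{form} we mean a homogeneous polynomial in $X=(X_1,\dots,X_\mu)$. If $P(t,X)$ is
a form whose coefficients are holomorphic at $t=j$, we put
$$e_j(P)=P(j+\eps,c_j(\eps))\in\C[[\eps]].$$
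For $S\ge1$, the forms $P\in\K(t)[X]$ such that $e_j(P)=O(\eps^S)$ for all large $j$ are
the homogeneous elements of an ideal $I_S$. Let $\mathcal A_S=\K(t)[X]/I_S$, and let
$H_S(k)$ be the dimension over $\K(t)$ of its component of degree $k$. We have $H_S(0)=1$,
and $H_S(k)$ is non-decreasing in $S$.

\subsection{The transcendental hyperplane}

Let $\Mer$ be the field of meromorphic functions on $\C$, and put
$y=\sum_iY_i(t)X_i\in\Mer[X]$.

\begin{lem}\label{lemregulier}
Multiplication by $y$ is injective on $\mathcal A_S\otimes_{\K(t)}\Mer$. In particular
$H_S(k)$ is non-decreasing in $k$.
\end{lem}

\begin{proof}
For each $j$ one component of $c_j$ is a unit. Hence the map
$Q\mapsto(X_1Q,\dots,X_\mu Q)$ is injective on $\mathcal A_S$, and it remains so after any
extension of scalars.

Let $\Omega$ be an algebraic closure of $\Mer$, and let $\mathbb F$ be the algebraic
closure of $\K(t)$ in $\Omega$. The associated primes $\mathfrak p$ of the
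$\mathbb F[X]$-module $\mathcal A_S\otimes\mathbb F$ are homogeneous, and we have just seen
that none of them contains all the $X_i$. As $\mathbb F$ is algebraically closed, the
ideals $\mathfrak p\otimes\Omega$ are prime, and they are the associated primes of
$\mathcal A_S\otimes\Omega$ \cite[Theorem 23.2]{Mats}. If $y$ were a zero divisor, it would
belong to one of them. The vector $Y$ would then lie in a proper subspace of $\Omega^\mu$
defined over $\mathbb F$, so that the $Y_i$ would be linearly dependent over $\mathbb F$.

An algebraic function that is meromorphic on $\C$ is rational, so $\Qbar(t)$ is
algebraically closed in $\Mer$. In characteristic $0$ this implies that $\mathbb F$ and
$\Mer$ are linearly disjoint over $\Qbar(t)$. The $Y_i$ would thus be linearly dependent
over $\Qbar(t)$, contrary to our assumption.
\end{proof}

We can now choose a degree in which the section by $y=0$ is small.

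\begin{lem}\label{lemhilbert}
Let $k_0,S_0\ge1$ be integers and $N=(k_0+1)^\mu$. There are integers $k$ and $S$, with
$1\le k\le k_0$ and $S_0\le S\le N^2S_0$, such that
$$H_{2S}(k)-H_{2S}(k-1)\le\frac{4\log N}{k_0}\,H_S(k).$$
\end{lem}

\begin{proof}
Let $\eta=2(\log N)/k_0$. Consider the pairs $(k,S)$ with $1\le k\le k_0$ and $S=2^iS_0$,
where $0\le i<\lceil2\log_2N\rceil$. All values of $H$ involved lie between $1$ and $N$,
and $H$ is non-decreasing in both variables. So for fixed $S$, fewer than half of the $k$
satisfy $H_{2S}(k)>e^\eta H_{2S}(k-1)$. For fixed $k$, fewer than half of the $S$ satisfy
$H_{2S}(k)>2H_S(k)$. Some pair satisfies neither inequality, and for this pair
$$H_{2S}(k)-H_{2S}(k-1)\le(1-e^{-\eta})H_{2S}(k)\le2\eta H_S(k).\qedhere$$
\end{proof}

\section{A version of Shidlovsky's lemma for difference systems}\label{secshid}

We keep the setting of \S\ref{sssetting}. The following zero estimate adapts the
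determinant argument of \cite[Chapter 3]{Shid}, with shifts in place of derivatives.

\begin{Prop}\label{propshid}
Let $k,S\ge1$, and let $N$ be at least the number of monomials of degree $k$ in $X$. There
is a constant $b$, depending only on $Y$, $k$ and $N$, with the following property. Let
$P\in\K[t,X]$ be a form of degree $k$, with $\deg_tP\le D$ and $P\notin I_S$. Then at most
$N(D+b)/S$ integers $j\ge j_0$ satisfy
\begin{equation}\label{eqbloc}
e_{j+i}(P)=O(\eps^{2S})\qquad\text{for }0\le i<N .
\end{equation}
\end{Prop}

\begin{proof}
For a form $Q$ of degree $k$ over $\K(t)$, put $(\sigma Q)(t,X)=Q(t+1,XB(t))$. The map
$\sigma$ is a semilinear bijection, and \eqref{eqcj} gives $e_j(\sigma Q)=e_{j+1}(Q)$. Let
$V$ be the $\K(t)$-span of the $\sigma^iP$, $i\ge0$, and let $\rho=\dim V\le N$. Then
$\sigma V=V$, and the forms
$$P_i=\Lambda_i^k\,\sigma^iP=P(t+i,XR_i(t))\qquad(0\le i<\rho)$$
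are a basis of $V$; here $\Lambda_0=1$ and $R_0$ is the identity matrix. Their coefficients
are polynomials of degree at most $D+b$. Let $W(t)$ be a non-zero $\rho\times\rho$ minor of
the matrix of these coefficients. Then $\deg W\le N(D+b)$.

For $j\ge j_0$, let $V_j$ be the set of elements of $V$ that are regular at $t=j$. It is a
free module of rank $\rho$ over the local ring of $\K[t]$ at $j$. Since $B^{\pm1}$ is
regular at $j$, we have $\sigma V_{j+1}=V_j$. Consequently
$$u=\min_{Q\in V_j}\ord e_j(Q)$$
does not depend on $j$. As $P$ belongs to every $V_j$ but not to $I_S$, we have $u<S$.

Let $j$ satisfy \eqref{eqbloc}, and let $E_0,\dots,E_{\rho-1}$ be a basis of $V_j$. Write
$P_i=\sum_lg_{i,l}E_l$, with $g_{i,l}$ regular at $j$. We have $e_j(P_i)=O(\eps^{2S})$ for
all $i$. By Cramer's rule,
$$\det\big(g_{i,l}(j+\eps)\big)\cdot e_j(E_n)=O(\eps^{2S})\qquad\text{for all }n .$$
One of the $e_j(E_n)$ has order $u$. Therefore $\det(g_{i,l})$ vanishes at $j$ to order at
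least $2S-u>S$. So does $W$, which is the product of $\det(g_{i,l})$ by a function regular
at $j$. The bound on $\deg W$ gives the result.
\end{proof}

\section{Analytic estimates}\label{secana}

We shall have to divide by a determinant of which we know only that it is not identically
zero and has exponential growth. The two lemmas of this section bound the cost of this
division in terms of the growth alone.

\begin{lem}\label{lemnorm}
Let $f_1,\dots,f_n$ be holomorphic on the half-plane $\Re t\ge t_0$, where $t_0\ge1$.
Assume that they are not all zero and that $f_i(t)=O(e^{a|t|})$, with $a\ge0$. Then there
are arbitrarily large real numbers $x$ for which some holomorphic function $\omega$,
without zeros on this half-plane, satisfies
$$\max_i|\omega(x)f_i(x)|=1\qquad\text{and}\qquad
\max_i|\omega(t)f_i(t)|\le e^{(a+2)|\Im t|}\quad(\Re t\ge t_0).$$
\end{lem}

\begin{proof}
For $\lambda>0$, put $g_{i,\lambda}(t)=t^{-t}e^{\lambda(t-t_0)}f_i(t)$. These functions
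tend to $0$ along the real axis. So $\max_i|g_{i,\lambda}|$ attains its maximum
$M_\lambda$ on $[t_0,\infty)$, at some point $x_\lambda$. Since the $f_i$ do not all vanish
on a half-line, $x_\lambda$ and $M_\lambda$ tend to infinity with $\lambda$.

We have $|t^{-t}|\le e^{\pi|\Im t|/2}$ on the half-plane. On the line $\Re t=t_0$, the
quantity $|g_{i,\lambda}(t)|e^{-(a+2)|\Im t|}$ is therefore bounded independently of
$\lambda$, hence by $M_\lambda$ when $\lambda$ is large. Apply the Phragm\'en--Lindel\"of
principle to $g_{i,\lambda}(t)\exp(\pm\sqrt{-1}\,(a+2)t)$ in the quadrants $\Re t\ge t_0$,
$\pm\Im t\ge0$. It gives $|g_{i,\lambda}(t)|\le M_\lambda e^{(a+2)|\Im t|}$. We take
$x=x_\lambda$ and $\omega(t)=t^{-t}e^{\lambda(t-t_0)}/M_\lambda$.
\end{proof}

\begin{lem}\label{lemdivision}
There is an absolute constant $C$ with the following property. Let $A\ge1$, let $N,T\ge1$
be integers, and let $x$ be large in terms of $A$, $N$, $T$. Let $\delta$ be holomorphic on
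the disk $|t-x|\le x/2$, with $|\delta|\le e^{Ax}$ and $|\delta(x)|=1$. Then there are a
set $J$ of integers in $[9x/10,11x/10]$ and integers $m_j\ge0$, for $j\in J$, such that:

$(i)$ at least $x/10$ integers $j$ satisfy $\{j,\dots,j+N-1\}\subset J$;

$(ii)$ $\sum_{j\in J}m_j\le2Ax$;

$(iii)$ let $j\in J$, $\eta>0$ and $\varphi=\sum_i\varphi_i\eps^i\in\C[[\eps]]$. Assume
that the coefficients of order less than $T$ of $\delta(j+\eps)\varphi(\eps)$ have modulus
at most $\eta$, and that $|\varphi_i|\le\eta$ for $\max(0,T-m_j)\le i<T$. Then
$|\varphi_i|\le\eta\,e^{CANx}$ for all $i<T$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_Z$ be the zeros of $\delta$ in $|t-x|\le x/4$, with multiplicities.
Jensen's inequality gives $Z\le Ax/\log2\le2Ax$. Write
$\delta(t)=U(t)\prod_l\frac{t-a_l}x$. By the maximum principle,
$|U|\le4^Ze^{Ax}\le e^{3Ax}$ on the whole disk. Moreover $|U(x)|\ge1$, and $U$ has no zero
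in $|t-x|\le x/4$. Harnack's inequality, applied to $3Ax-\log|U|$, gives $|U|\ge e^{-6Ax}$
on $|t-x|\le x/8$.

Let $j$ be an integer with $|j-x|\le x/10$. Let $\pi_j(\eps)$ be the product of the factors
$\eps+j-a_l$ for which $|j-a_l|<1/2$, and let $m_j=\deg\pi_j$. Each zero is counted for at
most one $j$, which gives $(ii)$. Write $\delta(j+\eps)=\pi_j(\eps)U_j(\eps)$. For
$|\eps|\le1/4$ we have
$$-\log|U_j(\eps)|\le6Ax+\ell_j,\qquad\text{where}\quad
\ell_j=\sum_{l=1}^Z\log\frac{2x}{\max(|j-\Re a_l|,1/2)}\ge0 .$$
For fixed $l$, the sum over $j$ of these logarithms is at most $C'x$, with $C'$ absolute.
Hence $\sum_j\ell_j\le2C'Ax^2$. Let $J$ be the set of those $j$ for which
$\ell_j\le200C'ANx$. It omits at most $x/(100N)$ integers of the interval, which gives
$(i)$.

Let us prove $(iii)$. By Cauchy's inequality for $1/U_j$, the coefficients of order less
than $T$ of $\pi_j\varphi$ are at most $\eta\,e^{O(ANx)}$. If $m_j\ge T$ there is nothing
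to prove. Otherwise $\pi_j$ is monic, with coefficients at most $2^T$. For $i+m_j<T$, the
coefficient of $\eps^{i+m_j}$ in $\pi_j\varphi$ is the sum of $\varphi_i$ and of a
combination of $\varphi_{i+1},\dots,\varphi_{i+m_j}$ with these coefficients. Descending
induction on $i$ bounds all the $\varphi_i$, at the cost of a factor depending only on $T$.
\end{proof}

\section{Proof of Theorem \ref{thun}}\label{secpreuve}

Multiplying $Y_1,\dots,Y_m$ by a common denominator changes the order of $\sum c_iY_i$ by a
constant. So we may assume that the $Y_i$ are polynomials, over $\C[t]$, in Mellin
transforms and their derivatives. By Proposition \ref{propmellin} and Lemma
\ref{lemstable}, they belong to the $\Qbar(t)$-span of the components of an admissible
vector. Complete them to a basis $Y=(Y_1,\dots,Y_\mu)$ of this span; it is admissible by
Lemma \ref{lemstable}. Complete $c$ with zeros, and replace $\K$ by $\K\K_0$, which
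multiplies $d$ by a bounded factor. We are now in the setting of \S\ref{sssetting}.

The constants $C_1,C_2,C_3$ below depend only on $Y$, and $C_1,C_2$ do not depend on the
large integer $C_3$. Put
\begin{equation}\label{eqparam}
k_0=C_3d^3,\qquad N=(k_0+1)^\mu,\qquad S_0=11dN^3,\qquad T=2N^2S_0 .
\end{equation}
We shall prove that $\ord(cY)<T+v_0$. Since $T=O(d^{15\mu+1})$, this gives the theorem.
Assume the contrary. By \eqref{eqrelj},
\begin{equation}\label{eqhyp}
e_j(y)=O(\eps^T)\qquad\text{for all }j\ge j_0 .
\end{equation}
Let $k$ and $S$ be given by Lemma \ref{lemhilbert}, so that $2S\le T$. Write
$$H=H_S(k)\ge1,\qquad H'=H_{2S}(k)-H_{2S}(k-1)\le\frac{4\log N}{k_0}\,H .$$

\medskip
\noindent{\bf Step 1:} Reduction to $H'$ functions of one variable.
\medskip

Consider the following forms of degree $k$:
\begin{itemize}
\item a $\K(t)$-basis of the component of degree $k$ of $I_{2S}$, chosen in $\K[t,X]$;
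\item the products of $y$ by $H_{2S}(k-1)$ monomials that form a basis of
$\mathcal A_{2S}$ in degree $k-1$.
\end{itemize}
By \eqref{eqhyp}, each of these forms $Q$ satisfies $e_j(Q)=O(\eps^{2S})$ for all large
$j$. By Lemma \ref{lemregulier}, they are linearly independent over $\Mer$. Let
$\Gamma(t)$ be the matrix whose columns are their coefficient vectors. It has at most $N$
rows, indexed by the monomials $X^{\mathbf n}$ of degree $k$, and it has $H'$ more rows
than columns. Its maximal minors are not all zero. On $\Re t\ge t_0$ they are holomorphic
and $O(e^{(N\tau+1)|t|})$.

Apply Lemma \ref{lemnorm} to these minors. We get a function $\omega$ and a real number
$x$, which we take large in terms of all the previous data, including $c$. Put
$A=(\tau+3)N$. The products of $\omega$ by the maximal minors are at most $e^{Ax}$ on the
disk $|t-x|\le x/2$. One of these products, say $\delta$, satisfies $|\delta(x)|=1$. Let
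$\mathcal E$ be the set of the $H'$ rows omitted in the corresponding minor. Let $J$ and
$(m_j)$ be given by Lemma \ref{lemdivision}, applied to $\delta$ with $2S$ in place of $T$.

Let $P=\sum_{\mathbf n}p_{\mathbf n}(t)X^{\mathbf n}$ be a form of degree $k$ with
polynomial coefficients. By Cramer's rule, $\delta P$ is the sum of
$\sum_{\mathbf n\in\mathcal E}G_{\mathbf n}(t)X^{\mathbf n}$ and of a combination of the
columns of $\Gamma$ with holomorphic coefficients. Here $\pm G_{\mathbf n}/\omega$ is the
minor of the matrix $(\Gamma\,|\,P)$ formed by the row $\mathbf n$ and the rows outside
$\mathcal E$. Thus $G_{\mathbf n}$ depends linearly on $P$, and
\begin{equation}\label{eqmajG}
|G_{\mathbf n}(t)|\le Ne^{Ax}\max_{\mathbf n'}|p_{\mathbf n'}(t)|
\qquad\text{for }|t-x|\le x/2 .
\end{equation}
For $j\in J$ put $\varphi_j=P(j+\eps,\cti_j(\eps))$, which is the product of $e_j(P)$ by a
unit. Then
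\begin{equation}\label{eqreduction}
\delta(j+\eps)\,\varphi_j(\eps)
=\sum_{\mathbf n\in\mathcal E}G_{\mathbf n}(j+\eps)\,\cti_j(\eps)^{\mathbf n}+O(\eps^{2S}).
\end{equation}

\medskip
\noindent{\bf Step 2:} Construction of the auxiliary form.
\medskip

Put $D=\lceil dN^2x\rceil$ and $h=D\log T$. Let $\mathcal B$ index $H$ monomials that form
a basis of $\mathcal A_S$ in degree $k$. We look for
\begin{equation}\label{eqP}
P=\sum_{\mathbf n\in\mathcal B}\ \sum_{a=0}^{D-1}p_{\mathbf n,a}\binom taX^{\mathbf n},
\qquad p_{\mathbf n,a}\in\Z,\quad|p_{\mathbf n,a}|\le e^h .
\end{equation}
By the choice of $\mathcal B$, no non-zero form of this shape belongs to $I_S$.

We have $|\binom ta|\le4^D$ for $|t|\le2x$ and $a<D$. By Lemma \ref{lembinom}$(i)$, the
integer $\Delta(D,T)=e^{O(h)}$ is a common denominator of the coefficients of order less
than $T$ of all the $\binom{j+\eps}a$. Since $kx\le D$, Eq.~\eqref{eqsizecj} shows that for
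$j\in J$ the monomials of degree $k$ in $\cti_j$ form a family with $s_T=O(h)$. Finally
$ANx\le(\tau+3)D$. The implied constants depend only on $Y$. With \eqref{eqmajG}, we get a
constant $C_1\ge1$ such that, for every form \eqref{eqP} and every $j\in J$:
\begin{equation}\label{eqbornes}
s_T(\varphi_j)\le C_1h,\qquad s_T(\cti_j^{\,\mathbf n})\le C_1h,\qquad
\max_{|t-x|\le x/2}|G_{\mathbf n}(t)|\le e^{C_1h},\qquad CANx\le C_1h,
\end{equation}
where $C$ is the constant of Lemma \ref{lemdivision}.

Let $C_2=5C_1$ and $M=C_2dh$. Consider the following complex linear forms in the
$p_{\mathbf n,a}$:
\begin{itemize}
\item the numbers $(x/2)^iG_{\mathbf n}^{(i)}(x)/i!$, for $\mathbf n\in\mathcal E$ and
$0\le i<2M$;
\item the coefficients of $\eps^i$ in $\varphi_j$, for $j\in J$ and
$\max(0,2S-m_j)\le i<2S$.
\end{itemize}
There are at most $3H'M+2Ax$ of them, and by \eqref{eqbornes} each has modulus at most
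$e^M$. A disk of radius $e^M$ can be covered by at most $e^{5M}$ sets of diameter $e^{-M}$.
There are at least $e^{hHD}$ forms \eqref{eqP} with non-negative $p_{\mathbf n,a}$. The box
principle therefore provides a non-zero form \eqref{eqP} at which all our linear forms have
modulus at most $e^{-M}$, provided that
$$5M(3H'M+2Ax)<hHD .$$
The quotient of the left side by the right side is at most
$$\frac{60\,C_2^2\,d^2\log N\,\log T}{k_0}+\frac{10(\tau+3)C_2}N .$$
By \eqref{eqparam}, $\log N\log T=O(k_0^{1/3})$, with a constant depending only on $\mu$.
The quotient is thus $O(C_3^{-2/3})$, uniformly in $d$. We fix $C_3$ so that it is less
than $1$, and we let $P$ be the form obtained in this way.

\medskip
\noindent{\bf Step 3:} Vanishing, and end of the proof.
\medskip

Expanding $G_{\mathbf n}$ at $x$ gives, for $|t-x|\le x/8$,
$$|G_{\mathbf n}(t)|\le\sum_{i<2M}4^{-i}e^{-M}+\sum_{i\ge2M}4^{-i}e^M\le3e^{-M}.$$
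The Taylor coefficients of $G_{\mathbf n}$ at any $j\in J$ satisfy the same bound. By
\eqref{eqreduction} and \eqref{eqbornes}, the coefficients of order less than $2S$ of
$\delta(j+\eps)\varphi_j(\eps)$ are at most $e^{-M+2C_1h}$. Lemma
\ref{lemdivision}$(iii)$ shows that those of $\varphi_j$ are at most
$$e^{-M+3C_1h}<e^{-dC_1h}.$$
They belong to $\K$ and form a family of size at most $C_1h$. By \eqref{eqliouville}, they
vanish.

Hence $e_j(P)=O(\eps^{2S})$ for all $j\in J$, and at least $x/10$ integers satisfy
\eqref{eqbloc}. But $P\notin I_S$, so Proposition \ref{propshid} bounds their number by
$$\frac{N(D+b)}S\le\frac{N(dN^2x+1+b)}{11dN^3}=\frac x{11}+O(1).$$
For $x$ large this is a contradiction, and Theorem \ref{thun} is proved.\qed

\section{Proofs of Theorem \ref{thdeux} and of the corollaries}\label{secfin}

\begin{proof}[Proof of Theorem \ref{thdeux}]
Let $P$ be a polynomial as in $(i)$. Among its monomials, choose a maximal set whose values
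at $(Y_1,\dots,Y_m)$ are linearly independent over $\Qbar(t)$. The value of each remaining
monomial is a combination of these values. This gives finitely many relations, with
coefficients in $\K'(t)$ for some number field $\K'\supset\K$. Subtracting a
$\K'((t))$-combination of them from $P$, we get a relation that involves only the chosen
monomials. It is zero by Theorem \ref{thun}.

For $(ii)$ it is enough, by passing to monomials, to treat linear independence. Suppose
that $\sum_ic_iY_i=0$ with $c_i\in\VV$. We can write $c_i=\sum_l\vartheta_lc_{i,l}$, where
the finitely many $\vartheta_l\in\C$ are linearly independent over $\Qbar$, and
$c_{i,l}\in\K((t))$ for some number field $\K$. The elements $\vartheta_lY_i$ of $\MM$ are
linearly independent over $\Qbar(t)$. By Theorem \ref{thun}, all the $c_{i,l}$ vanish.
\end{proof}

Corollary \ref{corodeux} is Theorem \ref{thdeux}$(ii)$ for the pair $1,\Psi$. For the other
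two corollaries, note that $\VV$ is stable under $t\mapsto-t$ and under multiplication by
$t^{\pm1}$. By Theorem \ref{thdeux}$(ii)$, it remains to prove the algebraic independence
over $\C(t)$ of the corresponding series \eqref{eqgen} and of their derivatives.

\begin{proof}[Proof of Corollary \ref{coroun}]
We use a theorem of Adamczewski, Dreyfus and Hardouin \cite[Theorem 1.2]{ADH}: \emph{if a
series in $\C((1/t))$ satisfies a non-trivial linear difference equation over $\C(t)$ for
the shift $t\mapsto t+1$, and also a non-trivial algebraic differential equation over
$\C(t)$, then it belongs to $\C(t)$.}

Let $f=z^nF$, and let $\gamma$ be the segment $[0,z_0]$. Then
$\Phi(t)=\int_0^\infty f(z_0e^{-x})e^{-tx}dx$. By Watson's lemma, as $t\to+\infty$ the
function $\Phi$ has the asymptotic expansion
$$\widehat\Phi(t)=\sum_{i\ge0}(-1)^i(\theta^if)(z_0)\,t^{-i-1},$$
and its derivatives have the derivatives of $\widehat\Phi$ as expansions. So $\widehat\Phi$
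satisfies \eqref{eqrec}, and every algebraic differential equation over $\C(t)$ satisfied
by $\Phi$. If there were such an equation, $\widehat\Phi$ would be rational. The sequence
$(\theta^if)(z_0)$ would then satisfy a linear recurrence with constant coefficients. This
means that $p(\theta)f=0$ for a non-zero polynomial $p$, that is, $p(k+n)A_k=0$ for all
$k$. Hence $F$ would be a polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corotrois}]
The argument is that of H\"older's theorem. Put
$\Psi_i(t)=\sum_{s\ge1}\Li_s(\alpha_i)(-t)^{s-1}$. If $\alpha_i\ne1$, this is a Mellin
transform of $z/(1-z)$. If $\alpha_i=1$, it equals $t\int_0^1\log(1-z)z^{t-1}dz$. In both
cases $\Psi_i\in\MM$, and
$$\Psi_i^{(u)}(t+1)=\alpha_i^{-1}\Psi_i^{(u)}(t)-r_u(t),\qquad
r_u(t)=\Big(\frac d{dt}\Big)^u\frac1{t+1}.$$
The ideal of relations in $\C(t)[X_{i,u}]$, with $u$ bounded, is therefore stable under the
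substitution $\sigma$ given by $t\mapsto t+1$ and
$X_{i,u}\mapsto\alpha_i^{-1}X_{i,u}-r_u$.

Assume that this ideal is not zero, and fix a monomial order refining the degree. Choose in
the ideal an element $P=\sum_Zp_Z(t)Z$ whose leading monomial $Z_0$ is minimal, with
$p_{Z_0}=1$. For a monomial $Z$, let $\chi(Z)$ be its value at $X_{i,u}=\alpha_i^{-1}$. By
minimality, $\sigma P=\chi(Z_0)P$. For $Z$ of top degree this reads
$\chi(Z)p_Z(t+1)=\chi(Z_0)p_Z(t)$. So $p_Z$ is constant, and it is zero unless
$\chi(Z)=\chi(Z_0)$.

Write $Z_0=Z_1X_{i,u_0}$, and compare the coefficients of $Z_1$. Since the $\alpha_i$ are
distinct, we obtain
$$p_{Z_1}(t+1)-\alpha_i^{-1}p_{Z_1}(t)=\sum_un_u\,p_{Z_1X_{i,u}}\,r_u(t),$$
where $n_u\ge1$ is the exponent of $X_{i,u}$ in $Z_1X_{i,u}$. The right side has exactly
one pole, at $-1$. Hence $p_{Z_1}$ has integer poles; let $a$ be the least and $b$ the
greatest. Then $a-1$ and $b$ are two distinct poles of the left side, which is a
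contradiction.
\end{proof}

\noindent\emph{Key words and phrases.} $G$-functions, Mellin transforms, difference
equations, algebraic independence, Siegel--Shidlovsky theorem.

\medskip
\noindent\emph{2020 Mathematics Subject Classification.} Primary 11J91, 11J85; Secondary
11J72, 39A06.

\end{document}
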